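\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bth}{\bar\theta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Square root diffusions with general state space\\ and continuous coefficients}
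\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Square root diffusions are known to be unique in law when their coefficients are affine, and for various perturbations on orthants and manifolds with corners. We prove uniqueness on an arbitrary state space for coefficients that are merely continuous. It suffices that the boundary condition for invariance holds strictly and that, near each point, the diffusion matrix is asymptotically equivalent to a $C^2$-matrix function that degenerates at most to first order. Neither the strictness nor the restriction to first order can be dropped. In particular, the parameters of a non-degenerate, strictly admissible affine diffusion may be replaced by continuous functions of the state, also on the closed Lorentz cone and on the cone of positive semi-definite matrices.
\end{abstract}

\section{Introduction}

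Diffusions whose volatility behaves like the square root of the distance to the boundary are the standard models for interest rates, variances and covariance matrices. Best understood are the affine diffusions of Duffie and Kan \cite{dk}, for which the drift $\mu$ and the diffusion matrix $\theta$ are affine functions of the state. The canonical state space $\R^m_{\geq0}\times\R^{p-m}$ is treated in \cite{dfs}. Spreij and Veerman \cite{sv} derived boundary conditions for the invariance of a closed convex set and determined the affine diffusions on polyhedral and quadratic state spaces. For positive semi-definite matrices and other symmetric cones, see \cite{cfmt,ckmt}.

When the process can reach the boundary, these works obtain uniqueness from the exact form of the coefficients, through a reduction to the Yamada--Watanabe theorem or through the affine transform formula. Neither argument applies to parameters that depend on the state in a general way, as they do in local stochastic volatility models and in population models with interaction. For non-singular $\theta$ there is a general answer: by the theorem of Stroock and Varadhan \cite{stroock}, continuity of the coefficients suffices for uniqueness in law. For square root diffusions one would like to know
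\begin{itemize}
\item on which \emph{state spaces} such a theorem holds,
\item which \emph{boundary conditions} it requires,
\item whether \emph{continuity} of the parameters is still enough.
\end{itemize}

The existing answers concern particular geometries. On the orthant, Athreya, Barlow, Bass and Perkins \cite{abbp} proved uniqueness for $\theta=\diag(\gamma_j(x)x_j)$ with continuous $\gamma_j>0$ and a continuous drift that points strictly inward. Bass and Perkins \cite{bp08} extended this to catalytic networks in which each type has at most one catalyst. These two papers are the closest predecessors of ours. Under H\"older or smoothness assumptions there are results for drifts that point only weakly inward \cite{bp03}, for catalytic networks \cite{dp,kliem}, for operators of Heston type on a half-space \cite{fp} and for Kimura operators on manifolds with corners \cite{em}. Each of them rests on estimates for a specific model operator. For matrix-valued equations with locally Lipschitz coefficients, \cite{mps} gives uniqueness when the boundary is not attained. Pathwise uniqueness for particular equations on the orthant and the simplex is studied in \cite{xx,gm}.

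Our main result, Theorem~\ref{th:main}, answers the three questions together. It holds on any locally closed set $\X\subset\R^p$ and gives uniqueness in law from every initial point, for continuous $\mu$ and $\theta$, under two local conditions. The first is that the usual necessary condition for invariance holds strictly. The second is that near each point $z$ one has $\theta=(1+o(1))\bth$ in the sense of quadratic forms, where $\bth$ is a $C^2$-function whose linearization at $z$ is positive definite somewhere. For affine $\theta$ this is just the condition $\{\theta>0\}\neq\emptyset$ that appears in \cite{sv}. Nothing else is assumed about the shape of $\X$.

The theorem contains the uniqueness results for continuous coefficients quoted above, and it removes the restriction on the network in \cite{bp08}. It also applies at singular boundary points that are not corners, such as the vertex of the Lorentz cone and matrices of low rank, where to our knowledge no result for continuous coefficients was available. Examples show that both conditions are needed. Accordingly, the results for weakly inward drift in \cite{bp03,em} depend on the extra regularity assumed there and are not contained in ours. We treat weak solutions only, so we do not address the question in \cite{sv} about strong solutions on the closed cone.

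The proof needs neither a formula for a model semigroup nor a reference measure. We consider the difference of the distributions of two solutions that start at the same boundary point. After rescaling, the generator almost preserves polynomials of a given degree, so the moments of this difference almost vanish. Moreover, the process spends most of its time where the rescaled generator is elliptic, and there bounded functions are smoothed and can be approximated by polynomials. Together these facts make the difference decay in total variation from one time scale to the next.

Several ingredients are borrowed. Determining a law through an invariant space of polynomials is the method of polynomial diffusions, see \cite{fl}. Iterating a compactness argument over scales follows the regularity theory of Caffarelli \cite{caf}. Markov selection and the Krylov--Safonov estimate were already used for square root diffusions in \cite{abbp}. Playing the smallness of a singular set against a H\"older exponent is reminiscent of \cite{saf}.

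Section~\ref{sec:def} contains the definitions and an outline of the argument. In Section~\ref{sec:invar} we derive an inequality that is forced by invariance, and in Section~\ref{sec:boundary} we use it to study the process near the boundary. Uniqueness is proved in Section~\ref{sec:unique}. Section~\ref{sec:appl} treats polyhedral, quadratic and matrix state spaces and gives the counterexamples. The classical results that we use are stated in Appendix~\ref{sec:app}.

\section{Definitions, approach and notation}\label{sec:def}

Let $\X\subset\R^p$ be locally closed, that is, a relatively closed subset of an open set $U$. Let $\mu:\X\to\R^p$ and $\theta:\X\to\R^{p\times p}$ be continuous, with $\theta(x)$ positive semi-definite for all $x\in\X$. We consider
\begin{equation}\label{eq:SDE}
\dd X_t=\mu(X_t)\dd t+\theta(X_t)^{1/2}\dd W_t,
\end{equation}
with generator $\A\phi=\frac12\tr(\theta\nabla^2\phi)+\nabla\phi\,\mu$. A \emph{solution} is a weak solution to (\ref{eq:SDE}) that is defined for all $t\geq0$ and takes its values in $\X$. Equivalently, it is a continuous $\X$-valued process such that $\phi(X_t)-\int_0^t\A\phi(X_s)\dd s$ is a local martingale for all $\phi\in C^2(\R^p)$. As in \cite{sv}, $\X$ is \emph{stochastically invariant} if there is a solution from every point of $\X$.

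\begin{definition}\label{def:adm}
The coefficients $(\mu,\theta)$ are \emph{admissible} if $\A\phi(x)\geq0$ whenever $\phi\in C^2(\R^p)$ and $\phi|_\X$ has a local minimum at $x$. They are \emph{strictly admissible at} $z\in\X$ if there is an $\eps_0>0$ such that
\begin{equation}\label{eq:strict}
\A\phi(x)\geq\eps_0|\nabla\phi(x)|
\end{equation}
for all such pairs $(\phi,x)$ with $x$ in some neighborhood of $z$.
\end{definition}

If $\X$ is closed and
\begin{equation}\label{eq:growth}
|\mu(x)|+|\theta(x)|^{1/2}\leq C(1+|x|),
\end{equation}
then admissibility is equivalent to stochastic invariance, see Proposition~\ref{prop:exist}. Strict admissibility says that, locally, admissibility survives every small change of the drift.

\begin{definition}\label{def:sqrt}
The matrix $\theta$ is of \emph{square root type at} $z\in\X$ if there is a $C^2$-function $\bth$ from $\R^p$ to the symmetric matrices such that
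\begin{enumerate}[(i)]
\item for every $\eps>0$ we have $(1-\eps)\bth\leq\theta\leq(1+\eps)\bth$ on a neighborhood of $z$ in $\X$;
\item $\bth(z)+\partial_v\bth(z)>0$ for some $v\in\R^p$.
\end{enumerate}
\end{definition}

The function $\bth$ may depend on $z$, and no uniformity in $z$ is required. For $\theta(x)=\diag(\gamma_j(x)x_j)$ on the orthant one takes $\bth(x)=\diag(\gamma_j(z)x_j)$. At an interior point with $\theta(z)>0$, both strict admissibility and Definition~\ref{def:sqrt} hold trivially.

We write $\lambda(x)$ for the smallest eigenvalue of $\theta(x)$ and put
\[
\Z=\{x\in\X:\lambda(x)=0\}.
\]
To prove uniqueness we compare an arbitrary solution with a fixed Markov solution, in time steps of length $s$. Three facts enter.
\begin{itemize}
\item A step in which $\Z$ is not visited causes no error, by the Stroock--Varadhan theorem.
\item The expected number of steps in which $\Z$ is visited is $O(s^{\delta-1})$ for some $\delta>0$, see Proposition~\ref{prop:count}.
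\item Each such step causes an error $O(s^{1-\eps})$, for every $\eps>0$, see Proposition~\ref{prop:decay}.
\end{itemize}

\subsection*{Notation}
Inequalities between symmetric matrices refer to quadratic forms, and $A>0$ means that $A$ is positive definite. We write $|\cdot|$ for the Euclidean norm and the operator norm, and $A_{IJ}$ for the submatrix with rows in $I$ and columns in $J$. Gradients are row vectors and $\partial_v$ is the derivative in direction $v$. For a signed measure $\nu$ we write $\nu(f)=\int f\dd\nu$, $|\nu|$ for its variation and $\|\nu\|=|\nu|(\X)$. The letters $C$ and $c$ denote positive constants that may change from line to line.

\section{Stochastic invariance}\label{sec:invar}

Admissibility forces the columns of $\theta$ to be tangent to the state space, cf.\ \cite{sv,abi}. We need a quantitative consequence of this, which is a variant of Glaeser's inequality \cite{glaeser} for functions that are non-negative on $\X$ only.

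\begin{lemma}\label{lem:glaeser}
Let $(\mu,\theta)$ be admissible and let $O$ be an open ball in which $\X\cap O$ is relatively closed. Suppose $\bth$ is a $C^1$-function from $\R^p$ to the symmetric matrices with $\frac12\bth\leq\theta\leq2\bth$ on $\X\cap O$.
\begin{enumerate}[(i)]
\item The set $(\X\setminus\Z)\cap O$ is open in $\R^p$.
\item For compact $K\subset\X\cap O$ and $M>0$ there is a constant $C$ such that
\[
\nabla\phi(x)\bth(x)\nabla\phi(x)^\top\leq C\phi(x),\qquad x\in K,
\]
for every $\phi\in C^2(\R^p)$ with $\phi\geq0$ on $\X\cap O$ and $|\nabla\phi|,|\nabla^2\phi|\leq M$ on $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\phi|_\X$ has a local minimum at $x$. Then so has $\phi-k(\phi-\phi(x))^2$ for every $k>0$, whence $\A\phi(x)\geq k\nabla\phi(x)\theta(x)\nabla\phi(x)^\top$. It follows that $\nabla\phi(x)\theta(x)=0$, and for $x\in O$ also $\nabla\phi(x)\bth(x)=0$. Taking $\phi=|\cdot-x'|^2$ and applying Proposition~\ref{prop:bony}, we see that for every $\xi\in\R^p$ the curve
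\[
\gamma'(t)=\bth(\gamma(t))\xi,\qquad\gamma(0)=x\in\X\cap O,
\]
remains in $\X$ as long as it remains in $O$. The map $\xi\mapsto\gamma(1)$ has derivative $\bth(x)$ at $\xi=0$, so (i) follows from the inverse function theorem.

For (ii), let $x\in K$ and let $\xi$ be a unit eigenvector of $\bth(x)$ with eigenvalue $\ell\geq0$. There is a $t_0>0$, independent of $x$ and $\xi$, such that $\gamma(t)\in O$ for $|t|\leq t_0$. We have $|\gamma'(0)|=\ell$ and $|\gamma''|\leq C|\gamma'|$, so Gronwall's lemma gives $|\gamma'|+|\gamma''|\leq C\ell$ on this interval. As $\ell$ is bounded,
\[
0\leq\phi(\gamma(t))\leq\phi(x)+t\ell\,\partial_\xi\phi(x)+C\ell t^2,\qquad|t|\leq t_0.
\]
The choice $t=-c\,\partial_\xi\phi(x)$, with $c$ small, yields $\ell(\partial_\xi\phi(x))^2\leq2\phi(x)/c$. Now sum over an orthonormal basis of eigenvectors.
\end{proof}

\section{Behavior near the boundary}\label{sec:boundary}

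In this section, and in the next one up to Theorem~\ref{th:main}, we assume that $\X$ is \emph{compact} and that $(\mu,\theta)$ is admissible. We fix a point $z_0\in\X$ at which $(\mu,\theta)$ is strictly admissible and $\theta$ is of square root type.

Let $\bth$ and $v$ be as in Definition~\ref{def:sqrt} for $z_0$. We may assume that $\bth$ has compact support and, since $\bth(z_0)\geq0$, that $|v|\leq1$. Choose an open ball $O$ around $z_0$ on which (\ref{eq:strict}) holds and such that
\begin{equation}\label{eq:O}
\tfrac12\bth\leq\theta\leq2\bth\ \text{ on }\X\cap O,\qquad\bth+\partial_v\bth\geq c\,\Id\ \text{ on }O.
\end{equation}
Let $B$ be the intersection of $\X$ with the concentric closed ball of half the radius. Constants may depend on these data, but not on the centers $z$, the scales $r$ or the solutions considered below.

\subsection{Rescaling}

For $z\in B$ and $0<r\leq1$ we put $S=(\bth(z)+r\Id)^{1/2}$ and
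\[
y=y_r(x)=r^{-1/2}S^{-1}(x-z),\qquad\rho_r(x)=\sqrt{1+|y|^2}+\frac{|x-z|^2}{r}.
\]
The center $z$ is suppressed in the notation. Note that $\rho_r$ decreases in $r$ and that
\begin{equation}\label{eq:basic}
|S^{-1}|\leq r^{-1/2},\qquad|x-z|\leq C\sqrt r\,|y|,\qquad\rho_r\leq C(1+|y|^2).
\end{equation}
If $X$ is a solution, then $y_r(X_{rt})$ has diffusion matrix and drift
\[
a(y)=S^{-1}\theta(x)S^{-1},\qquad b(y)=\sqrt r\,S^{-1}\mu(x).
\]
Let $T_z$ be the second order Taylor polynomial of $\bth$ at $z$. We compare $a$ and $b$ with
\[
\hat a(y)=S^{-1}T_z(x)S^{-1},\qquad\hat b=\sqrt r\,S^{-1}\mu(z).
\]
The operator $\hat\A f=\frac12\tr(\hat a\nabla^2f)+\nabla f\,\hat b$ does not raise the degree of a polynomial.

\begin{lemma}\label{lem:scale}
There are a constant $C$ and a bounded increasing function $\omega$ with $\omega(0+)=0$ such that the following holds.
\begin{enumerate}[(i)]
\item The vector $\hat b$ and the coefficients of the polynomial $\hat a$ are bounded by $C$.
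\item $\bth(x)\geq\frac12\bth(z)-Cr(1+|y|^2)\Id$ for $x\in\R^p$.
\item $|a(y)|\leq C\rho_r(x)$ and $|b(y)|\leq C$ for $x\in\X$.
\item $|a(y)-\hat a(y)|+|b(y)-\hat b|\leq\omega(|x-z|+|z-z_0|)(1+|y|^2)$ for $x\in\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector and $\phi=\xi^\top\bth\xi$. Lemma~\ref{lem:glaeser} gives $|\nabla\phi(z)S|^2\leq C(\phi(z)+r)$. Hence
\begin{equation}\label{eq:linear}
|\nabla\phi(z)(x-z)|\leq C\sqrt{r(\phi(z)+r)}\,|y|\leq C|S\xi|^2|y|.
\end{equation}
This bounds the linear part of $\hat a$. The constant part lies between $0$ and $\Id$, and the quadratic part is at most $C|x-z|^2/r\leq C|y|^2$. The bounds on $b$ and $\hat b$ follow from (\ref{eq:basic}). This proves (i). The middle term in (\ref{eq:linear}) is at most $\frac12\phi(z)+Cr(1+|y|^2)$, so Taylor's formula gives (ii).

In the same way $|S^{-1}\bth(x)S^{-1}|\leq C\rho_r(x)$, which by (\ref{eq:O}) proves (iii) for $x\in O$. For $x\notin O$ we have $\rho_r(x)\geq c/r$ and $|a(y)|\leq C/r$. Finally, as $x,z\to z_0$,
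\[
|S^{-1}(\theta(x)-\bth(x))S^{-1}|=o(\rho_r(x)),\qquad|S^{-1}(\bth(x)-T_z(x))S^{-1}|=o(|x-z|^2/r),
\]
uniformly in $r$, while $|b(y)-\hat b|\leq|\mu(x)-\mu(z)|$. Together with (i) and (iii) this gives (iv).
\end{proof}

We record two consequences. By (ii),
\begin{equation}\label{eq:compare}
S^2\leq C(1+|y|^2)(\bth(x)+r\Id),\qquad x\in\X\cap O.
\end{equation}
By (iii) the rescaled coefficients satisfy (\ref{eq:growth}) uniformly, so every solution from $z$ satisfies
\begin{equation}\label{eq:moment}
\E\sup_{t\leq r}|y_r(X_t)|^2\leq C.
\end{equation}
We also need exponential moments.

\begin{lemma}\label{lem:weight}
There are $\kappa,c_0,C_0>0$ such that $w_t=\exp(\kappa\rho_t)$ satisfies
\[
t(\partial_t+\A)w_t^i\leq C_0-c_0\rho_tw_t^i\quad\text{on }\X,\qquad 0<t\leq1,\quad i=1,2.
\]
\end{lemma}

\begin{proof}
Write $\rho_t=g_1+g_2$ with $g_1=\sqrt{1+|y_t|^2}$ and $g_2=|x-z|^2/t$. Diagonalizing $\bth(z)$ shows that $t\partial_t|y_t|^2\leq-|y_t|^2$, so $t\partial_t\rho_t\leq\frac12-\frac12\rho_t$. By Lemma~\ref{lem:scale}(iii) and $\rho_t\leq Cg_1^2$,
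\[
t\A g_1\leq C\rho_t/g_1+C\leq C\sqrt{\rho_t},\qquad t\nabla g_1\theta\nabla g_1^\top\leq C\rho_t.
\]
Directly, $t\A g_2\leq C$ and $t\nabla g_2\theta\nabla g_2^\top\leq Cg_2$. Therefore
\[
t(\partial_t+\A)e^{k\rho_t}\leq ke^{k\rho_t}\bigl(-\tfrac12\rho_t+C\sqrt{\rho_t}+Ck\rho_t\bigr),\qquad k>0.
\]
For small $k$ the bracket is at most $-\frac14\rho_t$, except where $\rho_t$ is below a fixed constant. Take $k=\kappa$ and $k=2\kappa$.
\end{proof}

By a \emph{flow} we mean a weakly continuous family $(m_t)$ of finite signed measures on $\X$ such that $\frac{\dd}{\dd t}m_t(f_t)=m_t((\partial_t+\A)f_t)$ for all $f\in C^{1,2}$. The marginal distributions of a solution form a flow. A non-negative flow has constant mass, so Lemma~\ref{lem:weight} gives, with $C_1=1+C_0\log2$,
\begin{equation}\label{eq:weight}
m_t(w_t^i)+c_0\int_r^tm_\tau(\rho_\tau w_\tau^i)\frac{\dd\tau}{\tau}\leq C_1m_r(w_r^i),\qquad r\leq t\leq2r,\quad t\leq1.
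\end{equation}
If moreover $m_0=\delta_z$, then
\begin{equation}\label{eq:start}
m_t(w_t)\leq C_2:=\max(e^\kappa,C_0/c_0),\qquad0<t<1.
\end{equation}
Indeed, $g(t)=m_t(w_{t+h})$ satisfies $g(0)=e^\kappa$ and $(t+h)g'\leq C_0-c_0g$, and we can let $h\downarrow0$.

\subsection{Visits to the boundary}

The next proposition is the only place where (\ref{eq:strict}) and Definition~\ref{def:sqrt}(ii) are used directly.

\begin{prop}\label{prop:occupation}
For every $\eps>0$ there is an $\eta>0$ such that
\[
\E\int_0^r1_{\{\lambda(X_t)\leq\eta r\}}\dd t\leq\eps r
\]
for all $r\leq\eta$ and all solutions $X$ from points $z\in\X$ with $|z-z_0|\leq\eta$.
\end{prop}

\begin{proof}
Suppose not. Then for some $\eps>0$ the inequality fails for $\eta=1/n$, a scale $r_n\leq1/n$ and a solution $X^n$ from $z_n$, where $z_n\to z_0$. We rescale with center $z_n$ and scale $r_n$, and attach the index $n$ to the resulting objects.

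\emph{Step 1.} We pass to a limit. Put $v_n=\sqrt{r_n}S_n^{-1}v$, so that $|v_n|\leq1$ and $r_n\partial_v(f\circ y_{r_n})=(\partial_{v_n}f)\circ y_{r_n}$. By Lemma~\ref{lem:scale}(i) we may assume that $\hat a_n\to a_*$, $\hat b_n\to b_*$ and $v_n\to v_*$, where $a_*$ is a polynomial. Let $\A_*$ be the generator with coefficients $(b_*,a_*)$. Let $F$ be the closed set of all cluster points of sequences whose $n$-th term lies in $y_{r_n}(\X)$. By Lemma~\ref{lem:scale}(iv), $a_n-a_*$ and $b_n-b_*$ tend to zero uniformly on bounded parts of $y_{r_n}(\X)$. In particular $a_*\geq0$ on $F$.

The processes $Y^n_t=y_{r_n}(X^n_{r_nt})$, $t\leq1$, are tight by Lemma~\ref{lem:scale}(iii). Passing to a subsequence and using Skorokhod's representation, we may assume that they converge uniformly, almost surely. The limit $Y$ takes values in $F$ and solves the martingale problem for $\A_*$. Since $S_n^2\geq r_n\Id$, the inequality $\lambda(x)\leq r_n/n$ implies that $a_n(y)$ has an eigenvalue at most $1/n$. By Fatou's lemma,
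\begin{equation}\label{eq:sticky}
\E\int_0^11_{\{\det a_*(Y_t)=0\}}\dd t\geq\eps.
\end{equation}

\emph{Step 2.} The limit inherits both hypotheses, in the form
\begin{align}
\A_*f(y)&\geq\eps_0|\partial_{v_*}f(y)|\quad\text{if $f|_F$ has a local minimum at $y$},\label{eq:limstrict}\\
a_*(y)+\partial_{v_*}a_*(y)&>0\quad\text{for all }y\in F.\label{eq:limnondeg}
\end{align}
For (\ref{eq:limstrict}), add $|\cdot-y|^4$ to $f$ to make the minimum strict. Along a subsequence, $f$ then has local minima on $y_{r_n}(\X)$ at points tending to $y$. Apply (\ref{eq:strict}) to $f\circ y_{r_n}$ at these points, multiply by $r_n$ and pass to the limit.

For (\ref{eq:limnondeg}), note that by (\ref{eq:O}) and (\ref{eq:compare}), for $x\in\X\cap O$ and $r\leq\frac12$,
\[
\bth(x)+r\partial_v\bth(x)\geq(1-r)\bth(x)+cr\Id\geq\frac{c'S^2}{1+|y|^2}.
\]
Multiply on both sides by $S^{-1}$. Along our sequence and for bounded $y$, the left-hand side then equals $\hat a_n(y)+\partial_{v_n}\hat a_n(y)+o(1)$, by Taylor's formula and (\ref{eq:basic}). This proves (\ref{eq:limnondeg}).

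\emph{Step 3.} We contradict (\ref{eq:sticky}). For a proper subset $I$ of $\{1,\ldots,p\}$ let $O_I=\{(a_*)_{II}>0\}$, with $O_\emptyset=\R^p$. For $y\in O_I$ and $j\notin I$, let $\xi_j(y)$ be the vector that agrees with the $j$-th unit vector outside $I$ and satisfies $(a_*\xi_j)_I=0$. The function
\[
\phi_I=\sum_{j\notin I}\xi_j^\top a_*\xi_j
\]
is the trace of a Schur complement. It is smooth on $O_I$ and non-negative on $F\cap O_I$. A positive semi-definite matrix of rank $k$ has a non-singular principal submatrix of size $k$. Hence every $y\in F$ with $\det a_*(y)=0$ is a zero of some $\phi_I$. At a zero $y\in F\cap O_I$ of $\phi_I$ we have $a_*\xi_j=0$ for all $j\notin I$, so that $\partial_{v_*}\phi_I=\sum_j\xi_j^\top(\partial_{v_*}a_*)\xi_j>0$ by (\ref{eq:limnondeg}). Thus $\A_*\phi_I(y)>0$ by (\ref{eq:limstrict}).

Let $D$ be an open ball with closure in $O_I$. Put $\psi=\chi\phi_I$, where $\chi\geq0$ is smooth, has compact support in $O_I$ and equals $1$ on $D$. By (\ref{eq:limstrict}), Lemma~\ref{lem:glaeser} applies to $F$ and $(b_*,a_*)$. Hence $Z=\psi(Y)\geq0$ satisfies $\dd\langle Z\rangle_t\leq CZ_t\dd t$. Apply It\^o's formula to $f_h(Z)$, where $f_h(u)=h(1-e^{-u/h})$. As $h\downarrow0$, the functions $f_h(u)$, $uf_h''(u)$ and $uf_h'(u)^2$ tend to zero boundedly on $[0,\infty)$, and $f_h'\to1_{\{0\}}$. We obtain
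\[
\int_0^t1_{\{Z_\tau=0\}}\A_*\psi(Y_\tau)\dd\tau=0\qquad\text{for all }t\leq1.
\]
Therefore $Y$ spends no time in $D\cap\{\phi_I=0\}$. Countably many such sets cover $F\cap\{\det a_*=0\}$, which contradicts (\ref{eq:sticky}).
\end{proof}

Because this estimate holds at all small scales, it can be iterated to give a power law.

\begin{prop}\label{prop:count}
There are $\delta\in(0,1)$ and a closed ball $V$ around $z_0$ with the following property. For each $T>0$ there is a constant $C_T$ such that for all solutions $X$ and all $s\in(0,1]$,
\[
\sum_{0\leq j\leq T/s}\PP\bigl(X\text{ visits }\Z\cap V\text{ during }[js,(j+1)s]\bigr)\leq C_Ts^{\delta-1}.
\]
\end{prop}

\begin{proof}
Take $\eta$ from Proposition~\ref{prop:occupation} for $\eps=\frac12$. Let the radius of $V$ be smaller than $\eta$ and than the radius of $B$. We claim that there are $r_1>0$ and an integer $N\geq8$ such that for $r\leq r_1$ the following holds: with probability at least $\frac18$, a solution from a point of $\X\cap V$ avoids $\Z$ during some subinterval of $[0,r/2]$ of length $2r/N$.

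Let $\sigma$ be the first time at which $\lambda(X_t)\geq\eta r/4$. Proposition~\ref{prop:occupation} at scale $r/4$ gives $\PP(\sigma\leq r/4)\geq\frac12$. For small $r_1$ it follows that $\PP(\sigma\leq r/4,\ X_\sigma\in B)\geq\frac14$. On this event $\bth(X_\sigma)\geq(\eta r/8)\Id$. We rescale with center $X_\sigma$ and scale $2r/N$. By (\ref{eq:moment}), with conditional probability at least $\frac12$ the rescaled process stays in a fixed ball during $[\sigma,\sigma+2r/N]$. In that case $X_t\in O$ on this interval if $r_1$ is small, and Lemma~\ref{lem:scale}(ii) gives $\bth(X_t)\geq(\eta/16-C/N)r\Id$. For large $N$ this proves the claim.

Call a time interval \emph{bad} if $X$ visits $\Z\cap V$ during it. Divide a closed interval of length $r\leq r_1$ into $N$ equal closed parts, and condition on the past at the first visit in this interval. If that visit occurs in the second half, then the first part is not bad. If it occurs in the first half, then by the claim some part is not bad with conditional probability at least $\frac18$. So the expected number of bad parts is at most $N-\frac18$ times the probability that the whole interval is bad.

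By induction, the grid of mesh $r_1N^{-n}$ has on average at most $C_T(N-\frac18)^n$ bad intervals that meet $[0,T+1]$. Define $\delta$ by $N^{1-\delta}=N-\frac18$. If $r_1N^{-n-1}<s\leq r_1N^{-n}$, then each interval of this grid meets at most $N+2$ intervals of the grid of mesh $s$, and the result follows. The case $s>r_1$ is trivial.
\end{proof}

\section{Uniqueness}\label{sec:unique}

We keep the setting of Section~\ref{sec:boundary}. By Proposition~\ref{prop:exist} we can fix a Markov family of solutions, with transition function $P_t$. We first show that $P_t$ smooths uniformly in the rescaled coordinates, away from $\Z$.

\begin{lemma}\label{lem:equi}
Let $R,\eta>0$. There are $r_2>0$ and a modulus of continuity with the following property. Let $z\in B$, $|z-z_0|\leq r_2$, $r\leq r_2$ and $t\in[r,3r/2]$, and let $f$ be a Borel function with $|f|\leq w_{2r}$. Then $u_t=P_{2r-t}f$ satisfies $|u_t|\leq C_1w_t$ on $\X$, and as a function of $y=y_t(x)$ it has the given modulus of continuity on
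\[
G_t=\{x\in\X:\rho_t(x)\leq R,\ \lambda(x)\geq\eta r\}.
\]
\end{lemma}

\begin{proof}
The bound $|u_t|\leq C_1w_t$ holds for all $t\in[r,2r]$ by (\ref{eq:weight}). In the rest of the proof we use scale $t$, and constants may depend on $R$ and $\eta$. For small $r_2$, all points with $|y|\leq R+1$ lie in $O$.

Let $x\in G_t$. By (\ref{eq:O}) and (\ref{eq:compare}) we have $S^{-1}\bth(x)S^{-1}\geq2c\,\Id$. As a function of $y$, the matrix $S^{-1}\bth S^{-1}$ has bounded first derivatives at $0$ by Lemma~\ref{lem:scale}(i), and bounded second derivatives by (\ref{eq:basic}). Hence it is at least $c\,\Id$ on a closed ball $D$ around $y_t(x)$ of a fixed radius $h\leq1$. The set $D\cap y_t(\X)$ is closed, and it is relatively open in $D$ by Lemma~\ref{lem:glaeser}(i). So $D\subset y_t(\X)$. On $D$ the coefficients $a$ and $b$ are continuous, with $\frac c2\Id\leq a\leq C\Id$ and $|b|\leq C$. Extend them to $\R^p$ by composing with the projection onto $D$, and let $Q_\tau$ be the semigroup of Proposition~\ref{prop:elliptic}.

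For $\tau\leq\frac13$ we have $u_t=P_{\tau t}u_{t+\tau t}$. Start the rescaled process within distance $h/2$ of the center of $D$. Until it leaves the interior of $D$ it has the law of the extended diffusion, and it leaves before time $\tau$ with probability at most $C\tau$. By the Cauchy--Schwarz inequality and (\ref{eq:weight}) with $i=2$, we therefore have
\[
|u_t-Q_\tau(1_Du_{t+\tau t})|\leq C\sqrt\tau
\]
on the ball of radius $h/2$. By Proposition~\ref{prop:elliptic}, the values of $u_t$ at two points $y,y'$ of this ball differ by at most $C\sqrt\tau+C\tau^{-\alpha/2}|y-y'|^\alpha$. Since $\tau\leq\frac13$ is arbitrary and $u_t$ is uniformly bounded on $G_t$, the lemma follows.
\end{proof}

The following estimate is the core of the paper.

\begin{prop}\label{prop:decay}
For every $\eps\in(0,1)$ there are $r_0>0$ and $C$ with the following property. Let $z\in B$ with $|z-z_0|\leq r_0$, and let $\pi_t$ and $\pi_t'$ be the marginal distributions of any two solutions from $z$. Then
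\[
\|(\pi_s-\pi_s')P_r\|\leq C(s/r)^{1-\eps},\qquad0<s\leq r\leq r_0.
\]
\end{prop}

\begin{proof}
Fix $s$ and define
\[
\nu_t=\begin{cases}\pi_t-\pi_t',&t\leq s,\\(\pi_s-\pi_s')P_{t-s},&t\geq s,\end{cases}
\qquad\qquad H(t)=|\nu_t|(w_t).
\]
Then $\nu$ is the difference of two non-negative flows that start at $\delta_z$. For $s\leq r\leq t$ we have $|\nu_t|\leq|\nu_r|P_{t-r}$. Hence (\ref{eq:start}) and (\ref{eq:weight}) give, for $t<1$,
\begin{equation}\label{eq:H}
H(t)\leq2C_2,\qquad\text{and}\qquad H(t)\leq C_1H(r)\ \text{ if }s\leq r\leq t\leq2r.
\end{equation}
In the first three steps we prove that
\begin{equation}\label{eq:recursion}
H(2r)\leq\frac14H(r)+\frac{\omega_1(r_0)}{r}\int_0^{2r}H(\tau)\dd\tau,\qquad s\leq r\leq r_0,
\end{equation}
for all small $r_0$, where $\omega_1(r_0)\to0$ as $r_0\to0$. Put $\eps_1=1/(12C_1)$ and $R=9C_1/(c_0\eps_1)$. Let $\eta$ be the number that Proposition~\ref{prop:occupation} assigns to $\eps_1e^{-\kappa R}/6$. These choices do not depend on $r_0$.

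\emph{Step 1.} If $r_0$ is small, there is a $t\in[r,3r/2]$ such that
\begin{equation}\label{eq:goodtime}
|\nu_t|(w_t1_{\X\setminus G_t})\leq\eps_1H(r).
\end{equation}
To see this, put $m_t=|\nu_r|P_{t-r}$ and average $m_t(w_t1_{\X\setminus G_t})$ over $t\in[r,3r/2]$. By (\ref{eq:weight}), the set $\{\rho_t>R\}$ contributes at most $3C_1H(r)/(c_0R)=\eps_1H(r)/3$. On the rest of $\X\setminus G_t$ we have $w_t\leq e^{\kappa R}$ and $\lambda<\eta r$. Here we split $|\nu_r|$ into its parts inside and outside $\{|x-z_0|\leq\eta\}$. The first part contributes at most $\eps_1H(r)/3$ by the choice of $\eta$. If $r_0\leq\eta/2$, the second part has mass at most $\exp(-\kappa\eta^2/(4r))H(r)$, so it also contributes at most $\eps_1H(r)/3$ when $r_0$ is small. This proves (\ref{eq:goodtime}). We fix such a $t$ and work with $y=y_t(x)$.

\emph{Step 2.} There is a finite set $\mathcal Q$ of polynomials, not depending on $r_0$, $z$, $s$, $r$ or the solutions, such that
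\begin{equation}\label{eq:poly}
H(2r)\leq\tfrac14H(r)+\max_{q\in\mathcal Q}|\nu_t(q\circ y_t)|.
\end{equation}
Choose $f$ with $|f|\leq w_{2r}$ and $H(2r)=\nu_{2r}(f)$. Then $H(2r)=\nu_t(u_t)$, with $u_t$ as in Lemma~\ref{lem:equi}. As a function of $y$, the weight is
\[
w_t=\exp\bigl(\kappa\sqrt{1+|y|^2}+\kappa|Sy|^2\bigr)\geq e^{\kappa|y|}.
\]
It is uniformly bounded and Lipschitz on $\{|y|\leq R+1\}$, because $S$ is bounded. So $u_t/w_t$ is bounded by $C_1$ and has a fixed modulus of continuity on $G_t$, which we may take concave. Extend it from $G_t$ to $\R^p$ with the same bound and modulus. Multiply the extension by $w_t$ and by a fixed continuous function with values in $[0,1]$ that equals $1$ for $|y|\leq R$ and $0$ for $|y|\geq R+1$.

The resulting function $\tilde u$ equals $u_t$ on $G_t$ and satisfies $|\tilde u|\leq C_1w_t$. It belongs to a fixed bounded, equicontinuous family with common compact support. By the Arzel\`a--Ascoli theorem and Lemma~\ref{lem:dense}, there is a finite set $\mathcal Q$ such that every member of this family satisfies $|\tilde u-q|\leq\eps_1e^{\kappa|y|}$ on $\R^p$ for some $q\in\mathcal Q$. For this $q$,
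\[
|u_t-q\circ y_t|\leq\eps_1w_t+2C_1w_t1_{\X\setminus G_t}\quad\text{on }\X.
\]
By (\ref{eq:H}) and (\ref{eq:goodtime}), the integral of the right-hand side against $|\nu_t|$ is at most $3C_1\eps_1H(r)=\frac14H(r)$. This proves (\ref{eq:poly}).

\emph{Step 3.} We estimate the moments. Let $k$ bound the degrees in $\mathcal Q$, and let $\hat\A$ be the polynomial operator for center $z$ and scale $t$. By Lemma~\ref{lem:scale}(i) it acts on the polynomials of degree at most $k$ with uniformly bounded norm. Hence for $q\in\mathcal Q$ the polynomials
\[
q_\tau=\exp\bigl((1-\tau/t)\hat\A\bigr)q,\qquad0\leq\tau\leq t,
\]
have uniformly bounded coefficients. This is a matrix exponential, so $\hat\A$ need not generate a process. Since $\nu$ is a flow and $\nu_0=0$,
\[
\nu_t(q\circ y_t)=\frac1t\int_0^t\nu_\tau(g_\tau\circ y_t)\dd\tau,\qquad
g_\tau=\tfrac12\tr\bigl((a-\hat a)\nabla^2q_\tau\bigr)+\nabla q_\tau(b-\hat b).
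\]
By Lemma~\ref{lem:scale}(iv) and (\ref{eq:basic}) we have $|g_\tau(y)|\leq\omega_1(r_0)e^{\kappa|y|}$, where
\[
\omega_1(r_0)=C\sup_{\ell\geq0}\ \omega\bigl(C\sqrt{r_0}\,\ell+r_0\bigr)(1+\ell)^{k+2}e^{-\kappa\ell}.
\]
This tends to zero with $r_0$. Because $e^{\kappa|y_t|}\leq w_t\leq w_\tau$ for $\tau\leq t$, inequality (\ref{eq:recursion}) now follows from (\ref{eq:poly}).

\emph{Step 4.} We show by induction that
\begin{equation}\label{eq:induct}
H(r)\leq2C_2(s/r)^{1-\eps}\qquad\text{for }r=2^js\leq r_0,\quad j\geq0.
\end{equation}
For $j=0$ this is (\ref{eq:H}). If it holds up to $r=2^js$, then (\ref{eq:H}) gives $H(\tau)\leq4C_1C_2(s/\tau)^{1-\eps}$ for all $\tau\leq2r$. So by (\ref{eq:recursion}),
\[
H(2r)\leq2C_2\Bigl(\frac14+\frac{4C_1\omega_1(r_0)}{\eps}\Bigr)(s/r)^{1-\eps}.
\]
We choose $r_0$ such that the bracket is at most $\frac12$, which completes the induction.

Finally, given $r\in[s,r_0]$, take $j$ with $r/2<2^js\leq r$. Markov kernels do not increase total variation, so $\|\nu_sP_r\|\leq\|\nu_{2^js}\|\leq H(2^js)$, and (\ref{eq:induct}) gives the result.
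\end{proof}

We now drop the standing assumptions of Section~\ref{sec:boundary} and prove the main result.

\begin{theorem}\label{th:main}
Let $\X\subset\R^p$ be locally closed and let $\mu$ and $\theta\geq0$ be continuous on $\X$. Suppose that at every point of $\X$ the coefficients are strictly admissible and $\theta$ is of square root type.
\begin{enumerate}[(i)]
\item Any two solutions to (\ref{eq:SDE}) with the same initial distribution have the same law. Every solution spends zero time in $\Z$.
\item If $\X$ is closed and (\ref{eq:growth}) holds, then there is a solution from every point of $\X$, and these solutions form a strong Markov process with the strong Feller property.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be a solution from $x_0\in\X$, let $T>0$, and let $f$ be continuous with $|f|\leq1$. By Proposition~\ref{prop:mp}, uniqueness follows once we show that $\E f(X_T)$ does not depend on the choice of $X$.

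\emph{Step 1.} We reduce to a compact state space. Let $K\subset\X$ be compact with $x_0\in K$, and let $p_K$ be the probability that $X$ leaves $K$ during $[0,T]$. Choose an open set $U'\supset K$ with compact closure in $U$. Choose a continuous $\chi\geq0$ with compact support in $U$ that equals $1$ near $\overline{U'}$. Then $\X'=\X\cap\supp\chi$ is compact. The coefficients $(\chi\mu,\chi\theta)$ are admissible on $\X'$, because $\X'$ and $\X$ agree near every point where $\chi>0$. They satisfy the assumptions of Section~\ref{sec:boundary} at every $z_0\in\X\cap\overline{U'}$.

Fix a Markov family of solutions for these coefficients, with transition function $P_t$, independently of $X$. Let $X'$ follow $X$ until it leaves $U'$ and continue according to this family. Then $X'$ is a solution for the modified coefficients.

Cover $\Z\cap\overline{U'}$ by finitely many balls $V_i$ such that Proposition~\ref{prop:count} holds for $V_i$ with an exponent $\delta_i$, and Proposition~\ref{prop:decay} holds with $\eps=\delta_i/2$ for all $z\in\X'\cap V_i$. This is possible because Proposition~\ref{prop:count} remains true, with the same $\delta$, when $V$ is shrunk. Let $h>0$ be smaller than the corresponding numbers $r_0$.

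\emph{Step 2.} We estimate the error in one time step. Let $s\leq h$ and $u=P_hg$ with $|g|\leq1$. We claim that every solution $\tilde X$ for the modified coefficients from a point $x\in K$ satisfies
\begin{equation}\label{eq:onestep}
|\E u(\tilde X_s)-P_su(x)|\leq Cs^2+C\sum_i(s/h)^{1-\delta_i/2}\,\PP\bigl(\tilde X\text{ visits }\Z\cap V_i\text{ during }[0,s]\bigr).
\end{equation}
The set $(\X\setminus\Z)\cap U'$ is open in $\R^p$ by Lemma~\ref{lem:glaeser}(i). Let $\tau$ be the exit time from it. By Proposition~\ref{prop:elliptic}, $\tilde X$ and the Markov solution from $x$ have the same law when stopped at $\tau$. So the event $\{\tau\geq s\}$ contributes nothing. The probability of leaving $U'$ before time $s$ is at most $Cs^2$, since the coefficients are bounded. On the remaining event, the position $z$ at time $\tau$ lies in some $\Z\cap V_i$. Given the path up to $\tau$, both continuations are solutions from $z$. By Proposition~\ref{prop:decay}, applied at time $s-\tau$, the two conditional expectations differ by at most $C(s/h)^{1-\delta_i/2}$. This proves (\ref{eq:onestep}).

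\emph{Step 3.} We add up the errors. Put $s=T/n$ and $u_j=P_{T+h-js}f$, so that $u_j=P_su_{j+1}$. Let $J$ be the smallest $j\leq n$ with $X'_{js}\notin K$, and $J=n$ if there is none. On $\{j<J\}$ we apply (\ref{eq:onestep}) to $u_{j+1}$ and the conditional law of $X'$ after time $js$. Summing over $j$ and using Proposition~\ref{prop:count}, we get
\[
|\E u_J(X'_{Js})-P_{T+h}f(x_0)|\leq CTs+C_{T,h}\sum_is^{\delta_i/2}.
\]
The right-hand side tends to zero as $n\to\infty$. If $X$ stays in $K$ during $[0,T]$, then $u_J(X'_{Js})=P_hf(X'_T)$ and $X'_T=X_T$. Hence $|\E P_hf(X'_T)-P_{T+h}f(x_0)|\leq2p_K$. Letting $h\downarrow0$ and using the continuity of $f$ and of the paths, we obtain
\[
|\E f(X_T)-P_Tf(x_0)|\leq4p_K.
\]
The number $P_Tf(x_0)$ does not depend on $X$. For every solution, $p_K\to0$ along a compact exhaustion of $\X$. Thus $\E f(X_T)$ is the same for all solutions from $x_0$.

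By Proposition~\ref{prop:count}, the expected time that $X'$ spends in $\Z\cap K$ before $T$ is at most $C_T\sum_is^{\delta_i}$ for every $s\leq1$. It is therefore zero, which completes the proof of (i).

\emph{Step 4.} Under the assumptions of (ii), existence is Proposition~\ref{prop:exist} and the strong Markov property is Proposition~\ref{prop:mp}. Now write $P_t$ for the transition function of (\ref{eq:SDE}). By (\ref{eq:growth}), tightness and uniqueness, $x\mapsto P_s(x,\cdot)$ is weakly continuous. For bounded Borel $f$ and $t>0$, the comparison with $Q_\tau$ in the proof of Lemma~\ref{lem:equi} shows that $P_tf$ is continuous at the points of $\X\setminus\Z$. Given $x$, by (i) there is an $s<t$ with $P_s(x,\Z)=0$. Then $P_tf=P_sP_{t-s}f$ is continuous at $x$.
\end{proof}

\section{Particular state spaces}\label{sec:appl}

\subsection{Affine diffusions with state dependent parameters}

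For closed convex $\X$, a row vector $n$ is an \emph{inward normal} at $x\in\X$ if $n(x'-x)\geq0$ for all $x'\in\X$. A continuous $\beta:\X\to\R^p$ points \emph{strictly inward} if $n\beta(x)>0$ for every $x\in\X$ and every inward normal $n\neq0$ at $x$.

\begin{lemma}\label{lem:inward}
Let $\X$ be closed and convex. If $(\mu,\theta)$ is admissible and $\beta$ points strictly inward, then $(\mu+\beta,\theta)$ is strictly admissible at every point.
\end{lemma}

\begin{proof}
If $\phi|_\X$ has a local minimum at $x$, then $\nabla\phi(x)$ is an inward normal at $x$. The set of pairs $(x,n)$ with $n$ a unit inward normal at $x$ is closed. So $n\beta(x)$ is bounded away from zero on it, locally in $x$.
\end{proof}

\begin{theorem}\label{th:affine}
Let $\X$ be closed and convex and let $\mathcal C\subset\R^m$ be an open convex cone. Let $(\mu^c,\theta^c)$ be affine coefficients that depend linearly on $c\in\R^m$. Suppose that for each $c\in\mathcal C$ they are admissible on $\X$, with $\theta^c\geq0$ on $\X$ and $\{\theta^c>0\}\neq\emptyset$. Let $c:\X\to\mathcal C$ be continuous and let $\beta$ point strictly inward. Then Theorem~\ref{th:main} applies to
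\[
\mu(x)=\mu^{c(x)}(x)+\beta(x),\qquad\theta(x)=\theta^{c(x)}(x).
\]
\end{theorem}

\begin{proof}
Admissibility is a condition on the values of the coefficients at each point separately, so Lemma~\ref{lem:inward} gives strict admissibility. For $z\in\X$ take $\bth=\theta^{c(z)}$. If $x$ is close to $z$, then $c(x)-(1-\eps)c(z)$ and $(1+\eps)c(z)-c(x)$ lie in $\mathcal C$. This gives Definition~\ref{def:sqrt}(i). If $\bth(x_*)>0$, then (ii) holds with $v=x_*-z$.
\end{proof}

\subsection{Polyhedral state space}

On the half-space $\{x_1\geq0\}$, Theorem~\ref{th:affine} covers $\theta(x)=x_1c(x)$ with $c(x)$ continuous and positive definite, provided $\mu_1>0$ on the boundary. For H\"older coefficients this case is treated in \cite{fp}. The next result on the orthant is that of \cite{abbp} when all sets $I_j$ are empty, and that of \cite{bp08} when each has at most one element. For general networks, \cite{kliem} requires H\"older continuity.

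\begin{cor}\label{cor:network}
For $j\leq p$ let $I_j\subset\{1,\ldots,p\}\setminus\{j\}$. Put $h_j(x)=\sum_{i\in I_j}x_i$, or $h_j=1$ if $I_j=\emptyset$. Let $\gamma_j>0$ and $\mu$ be continuous on $\R^p_{\geq0}$, with $|\mu(x)|\leq C(1+|x|)$ and $\mu_j>0$ on $\{x_j=0\}$. Then
\[
\dd X_{j,t}=\mu_j(X_t)\dd t+\sqrt{\gamma_j(X_t)h_j(X_t)X_{j,t}}\,\dd W_{j,t},\qquad j\leq p,
\]
has a non-negative weak solution, unique in law, from every point of
\[
\X=\{x\in\R^p_{\geq0}:x_j+h_j(x)>0\text{ for all }j\}.
\]
\end{cor}

\begin{proof}
The coefficients are strictly admissible on $\R^p_{\geq0}$ by Lemma~\ref{lem:inward}. At $z\in\X$, Definition~\ref{def:sqrt} holds with $\bth(x)=\diag(\gamma_j(z)h_j(x)x_j)$ and $v=(1,\ldots,1)^\top$. Solutions in $\R^p_{\geq0}$ exist up to explosion by Proposition~\ref{prop:exist}, and the Lyapunov function $1+\sum_jx_j$ excludes explosion. In view of Theorem~\ref{th:main}(i), it remains to show that they stay in $\X$.

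Near a point with $x_j=h_j(x)=0$ we have $\mu_j>\frac12\gamma_jh_j$. While $X$ is in such a neighborhood, $X_j$ cannot vanish on a time interval, and when it is positive, $\log X_j$ has positive drift. A continuous local martingale cannot converge to $-\infty$, so such a point is not reached.
\end{proof}

\subsection{Quadratic and matrix state spaces}

For $p\geq2$ write $x=(x_1,x')\in\R\times\R^{p-1}$. On the parabolic state space $\{x_1\geq|x'|^2\}$, the coefficients
\[
\theta^c(x)=c\begin{pmatrix}4x_1&2x'^\top\\2x'&\Id\end{pmatrix},\qquad\mu^c=c\begin{pmatrix}p-1\\0\end{pmatrix},\qquad c>0,
\]
are admissible by \cite{sv}. Theorem~\ref{th:affine} therefore applies to all continuous $c>0$ and $\mu$ with $(1,-2x'^\top)\mu(x)>(p-1)c(x)$ on the boundary.

For the conical state space $\X=\{x_1\geq|x'|\}$, let $\Lambda=\diag(1,-1,\ldots,-1)$ and
\[
\theta^c(x)=cx^\top+xc^\top-(c^\top\Lambda x)\Lambda,\qquad c\in\R^p.
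\]
As $c$ runs through the standard unit vectors, these are the basis matrices $\zeta,\rho(1),\ldots,\rho(p-1)$ of \cite{sv}. So the family contains every affine diffusion matrix on the cone.

\begin{cor}\label{cor:cone}
Let $\X=\{x_1\geq|x'|\}$ and let $c:\X\to\X^\circ$ and $\mu:\X\to\R^p$ be continuous. If $\mu-(\frac p2-1)c$ points strictly inward, then Theorem~\ref{th:main} applies to $\mu$ and $\theta(x)=\theta^{c(x)}(x)$.
\end{cor}

\begin{proof}
We check the assumptions of Theorem~\ref{th:affine} for $\mathcal C=\X^\circ$ and $\mu^c=(\frac p2-1)c$. For $c=(1,0)$, the eigenvalues of $\theta^c(x)$ are among $x_1$ and $x_1\pm|x'|$. Moreover $\theta^{gc}(gx)=g\theta^c(x)g^\top$ for Lorentz transformations $g$. Hence for every $c\in\X^\circ$ we have $\theta^c\geq0$ on $\X$ and $\theta^c>0$ on $\X^\circ$.

Let $\A^c$ be the generator of $(\mu^c,\theta^c)$ and let $\Phi(x)=x^\top\Lambda x$. A calculation gives $\nabla\Phi\,\theta^c=2\Phi c^\top$ and $\A^c\Phi=0$. Suppose $\phi|_\X$ has a local minimum at a boundary point $x\neq0$. Then $\nabla\phi(x)=t\nabla\Phi(x)$ for some $t\geq0$, and $\nabla^2(\phi-t\Phi)(x)$ is non-negative on the tangent space, which contains the range of $\theta^c(x)$. So $\A^c\phi(x)\geq t\A^c\Phi(x)=0$. If the minimum is at the vertex, then $\A^c\phi(0)=\nabla\phi(0)\mu^c\geq0$, because $\mu^c\in\X$. Thus $(\mu^c,\theta^c)$ is admissible.
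\end{proof}

\begin{cor}\label{cor:wishart}
Let $\X$ be the cone of positive semi-definite $(d\times d)$-matrices. Let $\Sigma$ and $\mu$ be continuous on $\X$, with $\Sigma$ bounded and invertible at each point, and $\mu$ symmetric and of linear growth. Suppose that
\[
\xi^\top\mu(x)\xi>(d-1)|\Sigma(x)\xi|^2\qquad\text{whenever }x\xi=0,\ \xi\neq0.
\]
Then the equation
\[
\dd X_t=\mu(X_t)\dd t+X_t^{1/2}\dd W_t\,\Sigma(X_t)+\Sigma(X_t)^\top\dd W_t^\top X_t^{1/2},
\]
driven by a $(d\times d)$-matrix of independent Brownian motions, has an $\X$-valued weak solution from every initial value in $\X$, of any rank. It is unique in law and has the strong Feller property.
\end{cor}

\begin{proof}
Let $\mathcal C$ be the cone of positive definite matrices. Let $\theta^c(x)$ be the quadratic form $u\mapsto4\tr(xucu)$ on the symmetric matrices, and put $\mu^c=(d-1)c$. By \cite[Theorem~2.4]{cfmt} there is an affine diffusion on $\X$ with these coefficients, so they are admissible. Clearly $\theta^c(\Id)>0$. The inward normals at $x$ are the matrices $u\geq0$ with $xu=0$, that is, the sums of matrices $\xi\xi^\top$ with $x\xi=0$. Now apply Theorem~\ref{th:affine} with $c=\Sigma^\top\Sigma$ and $\beta=\mu-(d-1)c$.
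\end{proof}

\subsection{Necessity of the conditions}

\begin{example}
Strict admissibility cannot be replaced by admissibility. The following example is from \cite{abbp}. On $\X=[0,\infty)$ let $\theta(x)=2x$, and let $\mu$ be bounded and continuous with $\mu(0)=0$ and $\mu(x)=2/\log(1/x)$ for small $x>0$. Near zero the scale density is $\log^2(1/x)$ and the speed density is proportional to $x^{-1}\log^{-2}(1/x)$. Both are integrable, so zero is a regular boundary point. The absorbed and the instantaneously reflected diffusion both solve (\ref{eq:SDE}).
\end{example}

\begin{example}
Degeneracy of second order cannot be allowed, even if $\theta$ is smooth and positive definite in the interior. On $\X=[0,\infty)\times\R$ let
\[
\theta(x)=x_1^2\,\Id,\qquad\mu(x)=(1,g(x_2))^\top,\qquad g(u)=\sgn(u)|u|^{1/4}.
\]
All assumptions of Theorem~\ref{th:main} hold, except Definition~\ref{def:sqrt}(ii). Start at the origin. Then $X_{1,t}/t\to1$ as $t\downarrow0$, so $M_t=\int_0^tX_{1,s}\dd W_{2,s}$ is almost surely $o(t^{4/3})$ by the law of the iterated logarithm. The second coordinate is $M+Z$, where $Z$ solves the ordinary differential equation $Z'=g(Z+M)$ with $Z_0=0$. For small $c>0$ the functions $ct^{4/3}$ and $-ct^{4/3}$ are a subsolution and a supersolution near $t=0$. The maximal and the minimal solution $Z$ are adapted. The first makes $X_{2,t}$ positive for all small $t>0$ and the second makes it negative, so their laws differ.
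\end{example}

\appendix

\section{Auxiliary results}\label{sec:app}

We state the classical results used above, in the setting of Section~\ref{sec:def}. Admissibility is the positive maximum principle, so existence in the first proposition is \cite[Theorem~4.5.4]{ek}. The necessity of admissibility follows from It\^o's formula. The Markov family is provided by Krylov's selection theorem, see \cite[Theorem~4.5.19]{ek} and \cite[Section~12.2]{stroock}.

\begin{prop}\label{prop:exist}
Let $\X$ be closed. If $\X$ is stochastically invariant, then $(\mu,\theta)$ is admissible. If $(\mu,\theta)$ is admissible, then from every point there is an $\X$-valued weak solution up to explosion, and under (\ref{eq:growth}) it does not explode. If in addition $\X$ is compact, then there is a Borel family of laws of solutions, one from each point, that forms a time-homogeneous Markov process.
\end{prop}

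For the next result, see \cite[Sections~6.1 and~6.2]{stroock} and \cite[Section~4.4]{ek}.

\begin{prop}\label{prop:mp}
The conditional law of a solution after a bounded stopping time, given the past, is almost surely the law of a solution from the current position. Continuing a stopped solution by a Borel family of solutions gives a solution. If any two solutions from the same point have the same one-dimensional distributions, then uniqueness in law holds for every initial distribution. If moreover $\X$ is stochastically invariant, then the solutions form a strong Markov process.
\end{prop}

The following proposition combines the theorem of Stroock and Varadhan and its local form \cite[Theorems~7.2.1 and~10.1.1]{stroock} with the estimate of Krylov and Safonov \cite{ks}.

\begin{prop}\label{prop:elliptic}
Let $a$ and $b$ be continuous on $\R^p$ with $M^{-1}\Id\leq a\leq M\Id$ and $|b|\leq M$. Then the martingale problem for $(b,a)$ is well-posed. There are $C,\alpha>0$, depending only on $p$ and $M$, such that its semigroup satisfies
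\[
|Q_\tau g(y)-Q_\tau g(y')|\leq C\tau^{-\alpha/2}|y-y'|^\alpha\sup|g|,\qquad0<\tau\leq1,
\]
for bounded Borel $g$. If the coefficients of a martingale problem are continuous on an open set $G\subset\R^p$ and the diffusion matrix is positive definite there, then the law of a solution stopped on leaving $G$ is determined by the initial point and the coefficients on $G$.
\end{prop}

The next result is due to Bony \cite{bony}.

\begin{prop}\label{prop:bony}
Let $F$ be relatively closed in an open set $O\subset\R^p$ and let $V$ be a Lipschitz vector field on $O$. Suppose that $(x'-x)^\top V(x)=0$ whenever the restriction of $|\cdot-x'|^2$ to $F$ has a local minimum at $x$. Then every integral curve of $V$ in $O$ that meets $F$ is contained in $F$.
\end{prop}

We end with a standard fact on weighted approximation.

\begin{lemma}\label{lem:dense}
Let $\kappa,\eps>0$ and let $u$ be continuous on $\R^p$ with compact support. Then there is a polynomial $q$ with $|u(y)-q(y)|\leq\eps e^{\kappa|y|}$ for all $y\in\R^p$.
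\end{lemma}

\begin{proof}
Otherwise the Hahn--Banach theorem in $C_0(\R^p)$ yields a signed measure $m$ with $\int e^{\kappa|y|}\dd|m|<\infty$ that annihilates all polynomials but not $u$. The Fourier transform of $m$ is analytic in a strip around $\R^p$, and all its derivatives vanish at zero. Hence $m=0$, a contradiction.
\end{proof}

\end{document}
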